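\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}

\newcommand{\vc}{\mathbf{c}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\prop}{\mathrm{Prop}}
\newcommand{\rrs}{\mathrm{RRS}}
\newcommand{\pps}{\mathrm{PPS}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title{A Short Proof That Maximum Nash Welfare\\ Is Fair for Public Decisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conitzer, Freeman, and Shah proved that in public decision making, every maximum Nash welfare outcome is Pareto optimal and \emph{proportional up to one issue}. We give a direct proof of this theorem in a few lines: Nash optimality yields one inequality for each issue, and the fairness guarantee is their sum. The proof covers all instances, including those in which some player must receive zero utility. The same estimate recovers the known $1/n$ approximation to the round robin and pessimistic proportional shares. With a little more work, it shows that the true ratio is $\Theta((\log n)/n)$.
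\end{abstract}

\section{Introduction}

Since Steinhaus~\cite{Stein48}, a basic test of a division among $n$ players has been \emph{proportionality}: does everyone obtain a $1/n$ fraction of what she could obtain alone? With indivisible private goods, it may be that no allocation passes this test. Maximizing the product of utilities, an objective that goes back to Nash~\cite{Nash50}, comes close. The resulting \emph{maximum Nash welfare} (MNW) allocation is envy-free up to one good~\cite{CKMP16}, so one additional good would bring any player up to her proportional share.

Public decisions are different. Suppose that several housemates must settle on a thermostat setting, a cleaning schedule, and a paint color. Nobody holds a bundle that someone else could envy, and revising one decision to please one housemate may hurt all the others at once. Conitzer, Freeman, and Shah~\cite{CFS17} introduced this model and showed that the MNW solution nevertheless remains fair. Their main theorem states that it satisfies Pareto optimality (PO) and \emph{proportionality up to one issue} (Prop1), meaning that each player could reach her proportional share by revising a single decision. The purpose of this paper is to prove that theorem more simply.

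\subsection{Our Results}

Our proof (Theorem~\ref{thm:main}) can be told in terms of prices. Fix a player. Give one dollar to each other player who has positive utility, and let her spread it over the issues in proportion to the utility they currently give her. Nash optimality implies, for every issue, that
\[
\text{gain from revising the issue}\ \le\ (\text{price of the issue})\times(\text{utility after revising it}).
\]
The prices add up to at most $n-1$, and the gains add up to the gap between the player's ideal and current utilities. Summing over the issues therefore gives Prop1.

We know of no earlier proof of the theorem simpler than the original one~\cite[Theorem~4]{CFS17}, and Table~\ref{tab:compare} compares the two. We keep three of its ingredients: changing a single issue, measuring the other players' losses relative to their utilities, and bounding a product by a sum. What is new is that we bound the gain in terms of the utility \emph{after} the change. In this form the bound holds for every player and every issue with no side conditions, so it can be summed, and the remaining steps of the original proof are not needed.

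\begin{table}[ht]
\centering\small
\begin{tabular}{p{2.8cm}|p{6cm}|p{4.6cm}}
 & Original proof (by contradiction) & This proof (direct)\\
\hline
Zero utilities & Show that a violating player values at least $n+1$ issues, then show by pigeonhole that her utility is positive & Covered by inequality~\eqref{eq:opt}, which also gives PO\\[2pt]
Choice of issue & Minimize a loss-to-gain ratio, and bound it by a ratio of sums & All issues are treated alike\\[2pt]
Product bound & Verify that the total loss is below $1$, then apply a lemma proved by perturbation & No condition on the total loss; the lemma has a two-line proof\\[2pt]
Conclusion & A quadratic estimate shows that the Nash welfare increases & Add the inequalities
\end{tabular}
\caption{The steps of the two proofs that MNW satisfies Prop1.}
\label{tab:compare}
\end{table}

Conitzer et al.\ also showed that MNW gives a $1/n$ approximation to the \emph{round robin share} (RRS) and the \emph{pessimistic proportional share} (PPS), and that its worst-case ratio is $O((\log n)/n)$~\cite[Theorem~8]{CFS17}. We rederive the guarantee (Theorem~\ref{thm:rrs}) and close the logarithmic gap (Theorem~\ref{thm:log}). The proof of the main theorem uses neither result.

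\subsection{Related Work}

For private goods, Prop1 can be deduced from a relaxation of envy-freeness, both for additive valuations~\cite{CKMP16,CFS17} and for monotone submodular ones~\cite{ACIS25}. This route is unavailable for public decisions. However, when a change hurts only one player, our inequality~\eqref{eq:key} reduces to the condition on transferring a good used by Caragiannis et al.~\cite{CKMP16}.

Garg, Kulkarni, and Murhekar~\cite{GKM21} prove that MNW satisfies Prop1 when a bounded number of public goods is chosen from a common pool. They too argue by contradiction, constructing a selection with higher Nash welfare. Kahana~\cite{Kah26} recently showed that Prop1, RRS, and PO can be achieved together for public decisions. That result uses a different mechanism, analyzed through a combinatorial assignment of turns, and does not concern MNW outcomes.

Adding up local optimality conditions is a familiar technique. It appears in the analysis of proportional approval voting~\cite{ABCE17}, and in the work of Fain, Munagala, and Shah~\cite{FMS18}, who approximate the core using a smoothed Nash objective. The latter paper also records the folklore proof that a fractional MNW outcome lies in the core, and hence is proportional, by first-order optimality. Our proof can be viewed as a discrete counterpart of that argument. The reading of normalized utilities as spending comes from Eisenberg and Gale~\cite{EG59}.

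\section{Model}

All definitions in this section are from~\cite{CFS17}. We write $[k]=\{1,\ldots,k\}$. Empty sums equal $0$ and empty products equal $1$.

\para{Public decision making.} There are players $N=[n]$ and issues $T=[m]$, where $n,m\ge1$. Issue $t$ comes with a finite nonempty set $A^t$ of alternatives, and player $i$ has utility $u_i^t(a)\ge0$ for $a\in A^t$. An \emph{outcome} $\vc=(c_1,\ldots,c_m)$ picks some $c_t\in A^t$ for each $t$. We put $u_i^t(\vc)=u_i^t(c_t)$ and $u_i(\vc)=\sum_{t\in T}u_i^t(\vc)$.

Let $u^t_{\max}(i)=\max_{a\in A^t}u_i^t(a)$, and let $u^{(k)}_{\max}(i)$ be the $k$th largest of these $m$ numbers. We write $\vc^{i,t}$ for the outcome obtained from $\vc$ by switching issue $t$ to a favorite alternative of player $i$.

\subsection{Efficiency and Fairness}

\para{Pareto optimality (PO).} An outcome is PO if no other outcome is weakly better for all players and strictly better for one.

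\para{Proportionality up to one issue (Prop1).} Let $\prop_i=\frac1n\sum_{t\in T}u^t_{\max}(i)$. An outcome $\vc$ satisfies Prop1 if $\max_{t\in T}u_i(\vc^{i,t})\ge\prop_i$ for each player $i$.

\para{Round robin share (RRS) and pessimistic proportional share (PPS).} With $p=\lfloor m/n\rfloor$, let
\[
\rrs_i=\sum_{k=1}^p u^{(kn)}_{\max}(i)
\qquad\text{and}\qquad
\pps_i=\sum_{k=1}^p u^{(m-p+k)}_{\max}(i).
\]
An outcome $\vc$ satisfies $\alpha$-RRS if $u_i(\vc)\ge\alpha\cdot\rrs_i$ for each $i$, and $\alpha$-PPS is defined likewise. Since $kn\le m-p+k$ for $k\le p$, we have $\rrs_i\ge\pps_i$, so $\alpha$-RRS implies $\alpha$-PPS.

\subsection{The Mechanism}

\para{Maximum Nash welfare (MNW).} Among the sets of players who can all have positive utility in the same outcome, let $S$ be any one of maximum size. The MNW solution returns any outcome $\vc$ that maximizes $\prod_{j\in S}u_j(\vc)$. In particular, $u_j(\vc)>0$ for $j\in S$. Our results hold however $S$ and $\vc$ are chosen.

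\subsection{Example}

\begin{example}\label{ex:goods}
Suppose that there are $n\ge2$ players and $n-1$ issues, and each issue decides which single player receives one unit of utility. Then $\prop_i=1-1/n$ for all $i$. An MNW outcome gives one unit each to $n-1$ players and nothing to the last player. It is not proportional, but it satisfies Prop1, as the last player can obtain a unit by revising any issue.
\end{example}

\section{Exact and Approximate Satisfaction of the Axioms}

We begin with the main theorem.

\begin{theorem}[Conitzer, Freeman, and Shah]\label{thm:main}
Every MNW outcome satisfies PO and Prop1.
\end{theorem}

The only tool we need is the classical Weierstrass product inequality.

\begin{lemma}\label{lem:product}
If $x_1,\ldots,x_k\in[0,1]$, then $\prod_j(1-x_j)\ge1-\sum_j x_j$.
\end{lemma}
\begin{proof}
Start from $1$ and multiply by the factors one at a time. The running product stays in $[0,1]$, so the factor $1-x_j$ lowers it by at most $x_j$.
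\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vc$ be an MNW outcome with associated set $S$. Fix any player $i$, and let $J=S\setminus\{i\}$. Every outcome $\vd$ satisfies
\begin{equation}\label{eq:opt}
u_i(\vd)\cdot\prod_{j\in J}\frac{u_j(\vd)}{u_j(\vc)}\ \le\ u_i(\vc).
\end{equation}
For $i\in S$, this says that $\vc$ maximizes the product over $S$. For $i\notin S$, the left side is zero, because no outcome gives positive utility to $|S|+1$ players.

If $\vd$ is weakly better than $\vc$ for everyone, then the product in~\eqref{eq:opt} is at least $1$, so $u_i(\vd)\le u_i(\vc)$. As $i$ is arbitrary, $\vc$ is PO.

For Prop1, define the \emph{price} of issue $t$ as $w_t=\sum_{j\in J}u_j^t(\vc)/u_j(\vc)$, so that $\sum_t w_t=|J|\le n-1$. Switching issue $t$ costs player $j$ at most $u_j^t(\vc)$, so Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:loss}
\prod_{j\in J}\frac{u_j(\vc^{i,t})}{u_j(\vc)}\ \ge\ \prod_{j\in J}\left(1-\frac{u_j^t(\vc)}{u_j(\vc)}\right)\ \ge\ 1-w_t.
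\end{equation}
By~\eqref{eq:opt}, it follows that $(1-w_t)\,u_i(\vc^{i,t})\le u_i(\vc)$. That is,
\begin{equation}\label{eq:key}
u^t_{\max}(i)-u_i^t(\vc)\ =\ u_i(\vc^{i,t})-u_i(\vc)\ \le\ w_t\cdot u_i(\vc^{i,t}).
\end{equation}
Let $M=\max_t u_i(\vc^{i,t})$, which is at least $u_i(\vc)$. Summing~\eqref{eq:key} over all issues yields
\[
n\cdot\prop_i\ \le\ u_i(\vc)+(n-1)M\ \le\ nM.
\]
Hence $M\ge\prop_i$, which is Prop1.
\end{proof}

The last display shows slightly more than Prop1: player $i$ would reach her proportional share with only a $1-1/n$ fraction of her best single-issue gain $M-u_i(\vc)$. By Example~\ref{ex:goods}, no smaller fraction suffices.

The guarantees for RRS and PPS come from switching several issues at once. We select these issues as in~\cite{CFS17}, and inequality~\eqref{eq:opt} again spares us a separate treatment of players with zero utility.

\begin{theorem}[Conitzer, Freeman, and Shah]\label{thm:rrs}
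Every MNW outcome satisfies $(1/n)$-RRS and $(1/n)$-PPS.
\end{theorem}
\begin{proof}
Keep the notation of the previous proof, and number the issues so that $u^t_{\max}(i)$ is non-increasing in $t$. For an integer $b\ge n$, cut the issues into consecutive blocks of size $b$, discarding an incomplete last block. Let $X$ consist of one cheapest issue from each block. Then $\sum_{t\in X}w_t\le(n-1)/b$.

Obtain $\vd$ from $\vc$ by switching every issue in $X$ to a favorite of player $i$. The issue from block $k$ gives her at least $u^{(kb)}_{\max}(i)$. Each $j\in J$ loses at most $\sum_{t\in X}u_j^t(\vc)$, so by Lemma~\ref{lem:product} the product in~\eqref{eq:opt} is at least $1-\sum_{t\in X}w_t$. Thus
\begin{equation}\label{eq:blocks}
u_i(\vc)\ \ge\ \left(1-\frac{n-1}{b}\right)\sum_{k=1}^{\lfloor m/b\rfloor}u^{(kb)}_{\max}(i).
\end{equation}
Taking $b=n$ gives $u_i(\vc)\ge\rrs_i/n\ge\pps_i/n$.
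\end{proof}

With $b=2n$, inequality~\eqref{eq:blocks} loses only a constant factor, so the factor $n$ is due to the first term of $\rrs_i$ alone. A better estimate of that term gives our last result, which is proved in the appendix.

\begin{theorem}\label{thm:log}
For $n\ge2$, every MNW outcome satisfies $\frac{\log_2 n}{8n}$-RRS. For $n\ge7$, there is an instance whose unique MNW outcome violates $\alpha$-PPS for every $\alpha>\frac{3\ln n}{n-1}$. Hence the worst-case ratio of MNW is $\Theta((\log n)/n)$ for both RRS and PPS.
\end{theorem}

\section{Discussion}

The proof of Theorem~\ref{thm:main} explains why Prop1 is the guarantee that Nash welfare delivers. For randomized outcomes, first-order optimality gives inequality~\eqref{eq:key} with the current utility $u_i(\vc)$ on the right side, and summing yields exact proportionality. When decisions are indivisible, the only change is that the right side involves the utility after one issue has been revised. This is exactly the quantity that Prop1 compares with the proportional share.

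We have not tried to optimize the constants in Theorem~\ref{thm:log}, and it would be interesting to know the exact ratio. Our argument also does not address computation. When all utilities are positive, the proof of Prop1 needs only that no single-issue change increases the Nash welfare, whereas the proof of PO uses global optimality. Can inequalities like~\eqref{eq:key} guide an efficient search for an outcome with both properties?

\appendix
\section*{Appendix}
\section{Proof of Theorem~\ref{thm:log}}

\para{Lower bound.} Keep the notation and the numbering of issues from the proof of Theorem~\ref{thm:rrs}. We may assume that $\rrs_i>0$. Then $m\ge n$, and $u_i(\vc)>0$ by Theorem~\ref{thm:rrs}. Let $z=u^{(n)}_{\max}(i)/u_i(\vc)$, which is positive.

By~\eqref{eq:blocks} with $b=2n$, the terms $u^{(kn)}_{\max}(i)$ of $\rrs_i$ with $k$ even sum to at most $2u_i(\vc)$. Each term with odd $k\ge3$ is at most the term before it. Therefore
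\begin{equation}\label{eq:tail}
\rrs_i\le(z+4)\,u_i(\vc).
\end{equation}

To bound $z$, write $x_{jt}=u_j^t(\vc)/u_j(\vc)$ for $j\in J$. For each $t\in[n]$ we have $u_i(\vc^{i,t})\ge u^{(n)}_{\max}(i)=z\,u_i(\vc)$, so~\eqref{eq:opt} and~\eqref{eq:loss} give
\begin{equation}\label{eq:top}
1-w_t\ \le\ \prod_{j\in J}(1-x_{jt})\ \le\ 1/z.
\end{equation}
Each $j\in J$ has $x_{jt}>1/2$ for at most one issue, and $|J|<n$. Hence some issue $s\in[n]$ has $x_{js}\le1/2$ for all $j\in J$. By convexity, $4^{-x}\le1-x$ on $[0,1/2]$, so~\eqref{eq:top} gives $4^{-w_s}\le1/z$, that is, $w_s\ge\log_4z$. The other $n-1$ issues in $[n]$ have $w_t\ge1-1/z$, again by~\eqref{eq:top}. Adding these prices, we get
\[
n-1\ \ge\ \log_4z+(n-1)(1-1/z),
\qquad\text{so}\qquad z\log_4z\le n-1.
\]
If $z\ge\sqrt n$, then $\log_4z\ge(\log_2n)/4$, and thus $z\le4n/\log_2n$. If $z<\sqrt n$, the same bound holds because $\log_2n\le4\sqrt n$. Since also $4\le4n/\log_2n$, inequality~\eqref{eq:tail} yields $\rrs_i\le(8n/\log_2n)\,u_i(\vc)$.

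\para{Upper bound.} We use the construction from~\cite[Theorem~8]{CFS17} with different parameters. Let $n\ge7$ and $x=(\ln n)/(n-1)$, so that $1/n\le x\le1/3$. There are $n$ issues, each with two alternatives $a_1^t$ and $a_2^t$. Player $1$ has utility $1$ for every $a_1^t$ and $3x/n$ for every $a_2^t$. Each player $j\ge2$ has utility $x$ for $a_2^1$, utility $1-x$ for $a_2^j$, and utility $0$ for everything else. Note that $\pps_1=1$.

Choosing $a_2^t$ on every issue gives $3x$ to player $1$ and $1$ to everyone else, so the product of utilities is $3x$. Any other outcome chooses $a_1^t$ on a nonempty set $X$ of issues, and gives player $1$ at most $|X|+3x\le2|X|$. There are three cases.
\begin{itemize}
\item If $X=\{1\}$, the product is at most $2(1-x)^{n-1}\le2/n\le2x$.
\item If $X$ contains $1$ and some $j\ge2$, then player $j$ gets nothing and the product is $0$.
\item If $1\notin X$, the product is at most $2|X|\,x^{|X|}\le2x$, because $x\le1/2$.
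\end{itemize}
So the unique MNW outcome chooses $a_2^t$ on every issue, and it gives player $1$ exactly $\frac{3\ln n}{n-1}\cdot\pps_1$. \qed

\end{document}
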